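\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\begin{abstract}
We show that the tests of holomorphic extension by two, or by $n+1$, pencils of complex lines do not carry over from the ball to general domains. On a dense set of strongly convex domains with real analytic boundary, the lines through two given interior points do not suffice, even for real analytic functions. On a suitable strongly pseudoconvex domain in $\C^n$, the lines through $n+1$ affinely independent interior points do not suffice for smooth functions. The first result answers a question of Globevnik in the real analytic category, and the second disproves a conjecture of Agranovsky.
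\newline
MSC: 32V25, 32V10, 32A40, 32T15
\end{abstract}
\title[Separate holomorphic extension beyond the ball]{Separate holomorphic extension along finitely many pencils of lines beyond the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $D\subset\C^n$, $n\ge2$, be a bounded domain with smooth boundary. A continuous function $f$ on $\partial D$ \emph{extends along} a complex line $\ell$ if $f|_{\ell\cap\partial D}$ has a continuous extension to $\ell\cap\overline D$ which is holomorphic in $\ell\cap D$. One would like to know how few lines force $f$ to extend holomorphically to $D$. The set of all lines does, by Agranovsky--Val'sky \cite{AV} and Stout \cite{S}, and so does the set of lines which meet an open part of $D$, by Agranovsky--Semenov \cite{AS}. For the ball, finitely many pencils are enough. The lines through two interior points suffice if $f$ is real analytic (Agranovsky \cite{A}) or $C^\infty$ (Globevnik \cite{G1}). For continuous $f$ and $n=2$, the lines through three non collinear interior points suffice (Baracco \cite{B}; see also Globevnik \cite{G2}). Further positive results are in the book \cite{KM} and, for lines parallel to the axes, in the work of Lawrence \cite{L1,L2}.

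The ball was not expected to be essential here. Globevnik \cite[Question 10.1]{G1}, who traces the problem to a lecture of Siu, asked whether two points suffice on a general domain. He expected that even the smoothness of $f$ would be needed only in very special cases, and conjectured a positive answer for generic domains. Agranovsky \cite[Conjecture 8]{A} conjectured that, for every domain with smooth boundary, the lines through $n+1$ points of $\overline D$ suffice, provided that no complex hyperplane contains these points. We prove the following two results.

\begin{Thm}\label{t1}
Let $D_0\subset\C^n$, $n\geq 2$, be a bounded strongly convex domain with $C^\infty$ boundary, and let $a,b\in D_0$ be distinct. Arbitrarily close to $D_0$ in the $C^\infty$ topology, there is a strongly convex domain $D\ni a,b$ with real analytic boundary which carries a real analytic function $f:\partial D\to\C$ such that
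\begin{itemize}
\item[(i)] $f$ extends along every complex line through $a$ or $b$;
\item[(ii)] $f$ is CR on no nonempty open subset of $\partial D$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{t2}
Let $a_0,\dots,a_n\in\C^n$, $n\ge2$, lie in no complex hyperplane. There are a bounded, star-shaped, strongly pseudoconvex domain $D$ with $C^\infty$ boundary which contains these points, and a function $f\in C^\infty(\partial D)$ which extends along every complex line through any of them, but has no holomorphic extension to $D$.
\end{Thm}

By Theorem~\ref{t1}, the two point theorems of \cite{A,G1} are destroyed by arbitrarily small real analytic perturbations of the sphere. Moreover, two interior points are not sufficient on any open set of convex domains, however regular $f$ is. Thus Globevnik's conjecture fails if ``generic'' means open and dense; genericity in the sense of Baire is not excluded. Theorem~\ref{t2} disproves Agranovsky's conjecture in every dimension. Its domain is not convex, and we do not decide whether that conjecture becomes true when convexity is added to the hypotheses.

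Our first construction resembles the method of \cite{B}. There, the discs of each pencil are lifted to a bundle with fiber $\PP^1$, namely $\PP T^*\C^2$. The separate extensions of $f$ become one function on the lifts, and the lifts of all the pencils are attached to a common totally real edge. The edge of the wedge theorem and the continuity principle then extend this function to entire fibers, on which it must be constant.

We build a similar configuration in the opposite order: first the lifts of one pencil, then the edge. Let $n=2$. We take a function $g$ on $\C^2\setminus\{a\}$ which is meromorphic on the lines through $a$, with its only pole at $a$, and such that $\bar\partial g$ never vanishes. It is a homogeneous form of the function by which Ahern and Rudin \cite{AR} embed $S^3$ as a totally real submanifold of $\C^3$. The graph of $g$ in $\C^2\times\PP^1$ is the union of the lifts of the first pencil, and its part over \emph{any} smooth convex hypersurface around $a$ is a totally real edge. We use this freedom to move the hypersurface until the discs through $b$ also have lifts attached to the edge, with a pole only at $b$. Multiplication by a polynomial then removes the poles of both families, and the fiber coordinate becomes the required function. The deformation is a parametric and weighted version of the approximation of plane domains by quadrature domains (Gustafsson \cite{Gu}). We obtain it from the implicit function theorem, as is usual for attached discs (cf.\ Forstneri\v c \cite{F}).

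The argument of \cite{B} also uses that the direction of one family of lifts turns around the discs of another. In Theorem~\ref{t2}, by contrast, the relevant boundary circles of all $n+1$ families lie on the same tori. The construction localizes the familiar example $|z_1|^2$ on the sphere.

\section{Proof of Theorem~\ref{t1}}
After a complex affine change of coordinates we have $b=0$ and $a=(1,0,\dots,0)$. We write $\Delta$ for the unit disc and $S$ for the unit sphere of $\C^n$, and we set
$$x=|z_1-1|^2,\qquad y=|z_2|^2+\dots+|z_n|^2 .$$
The function of the theorem will be
\begin{equation}\label{f}
f(z)=z_1^N\,\frac{xy(y+ix)}{(x+y)^3}
\end{equation}
for a large integer $N$. It is real analytic on $\C^n\setminus\{a\}$. On the line $z=\tau v$, where $v\in S$ and $\tau\in\C$, we have $y=(1-|v_1|^2)|\tau|^2$. Therefore
\begin{equation}\label{k}
f=z_1^N(z_1-1)(1-|v_1|^2)\,\tau\, k_v,\qquad
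k_v(\tau,\bar\tau):=\frac{\bar\tau(\bar z_1-1)(y+ix)}{(x+y)^3}.
\end{equation}
The next lemma says that the graphs of all the $k_v$ are totally real. This includes the line which joins $a$ and $b$.

\begin{Lem}\label{l1}
There is a complex valued real analytic function $\lambda$ on $\C^n\setminus\{a\}$ such that
$\partial k_v/\partial\bar\tau=e^{\lambda(\tau v)}$ whenever $v\in S$ and $\tau v\ne a$.
\end{Lem}

\begin{proof}
Put $p=z_1-1$. For fixed $p$ and $\tau$, the expression $k_v$ is homogeneous of degree zero in the pair $(\bar p,\bar\tau)$. Along the line we have $\bar p=\bar v_1\bar\tau-1$. By Euler's identity, the total derivative of $k_v$ in $\bar\tau$ equals $\bar\tau^{-1}$ times its partial derivative in $\bar p$. Hence
$$
\frac{\partial k_v}{\partial\bar\tau}
=\frac{\partial}{\partial x}\,\frac{x(y+ix)}{(x+y)^3}
=\frac{q}{(x+y)^4},\qquad q=y(y-2x)+ix(2y-x),
$$
first for $\tau\neq0$, and then for $\tau=0$ by continuity.

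For $z\ne a$, the number $q$ is never on the closed ray $\{t(1-i):t\ge0\}$. Indeed, $q=y^2$ if $x=0$, and $q=-ix^2$ if $y=0$. If $x,y>0$, the inequalities $\operatorname{Re}q\ge0$ and $\operatorname{Im}q\le0$ would give $y\ge2x\ge4y$, which is impossible. We can thus take $\lambda=\log q-4\log(x+y)$, using a branch of the logarithm on the complement of the ray.
\end{proof}

\begin{Rem}\label{r1}
We describe domains near $D_0$ by their discs through $0$. Call a function $\varphi_v(\zeta)$ in $C^\infty(\overline\Delta\times S)$ \emph{admissible} if it is holomorphic in $\zeta\in\Delta$, vanishes at $\zeta=0$, and satisfies
\begin{equation}\label{eq}
\varphi_{e^{i\theta}v}(\zeta)=e^{-i\theta}\varphi_v(e^{i\theta}\zeta),\qquad\theta\in\R.
\end{equation}
Put $\iota_\varphi(v)=\varphi_v(1)v$, so that $\iota_\varphi(\zeta v)=\varphi_v(\zeta)v$ for $|\zeta|=1$.

Let $\varphi^0_v$ be the Riemann map of $\Delta$ onto $\{\tau:\tau v\in D_0\}$ which fixes $0$ and has positive derivative there. It is classical that the normalized Riemann maps of a smooth family of smoothly bounded Jordan domains are smooth up to the boundary, jointly with the parameters, and have nonvanishing derivative on $\overline\Delta$. Thus $\varphi^0$ is admissible. The map $\iota_{\varphi^0}:S\to\partial D_0$ is a diffeomorphism, because it preserves the two circle fibrations over $\PP^{n-1}$ and is a diffeomorphism on each fiber.

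If an admissible $\varphi$ is close to $\varphi^0$, then each $\varphi_v$ is injective with nonvanishing derivative on $\overline\Delta$, and $\iota_\varphi$ is an embedding. Its image bounds the domain
$$D_\varphi=\{\varphi_v(\zeta)v:\ \zeta\in\Delta,\ v\in S\},$$
whose slices through $0$ are the sets $\varphi_v(\Delta)v$. As $\varphi\to\varphi^0$ in $C^\infty$, the domain $D_\varphi$ tends to $D_0$ in $C^\infty$. In particular it is eventually strongly convex and contains $a$. If $\varphi$ is real analytic, so is $\partial D_\varphi$.
\end{Rem}

The main step is the construction of the lifts of the second pencil.

\begin{Thm}\label{t3}
There are real analytic admissible functions $\tilde\varphi$, arbitrarily close to $\varphi^0$ in $C^\infty$, with the following property. For some $N$ and all $v\in S$, the restriction of $\tau^Nk_v(\tau,\bar\tau)$ to the curve $\tilde\varphi_v(\partial\Delta)$ extends holomorphically to $\tilde\varphi_v(\Delta)$.
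\end{Thm}

\begin{proof}
The Taylor series of $\varphi^0$ in $\zeta$ converges in $C^\infty(\overline\Delta\times S)$. We truncate it, approximate its coefficients by polynomials in $(v,\bar v)$, and average over $\theta$ to restore \eqref{eq}. This gives an admissible polynomial $\varphi$, as close to $\varphi^0$ as we wish, which we now fix. We look for $\tilde\varphi$ in the form $\tilde\varphi_v=\varphi_v\circ\psi_v$, with $\psi_v$ near the identity.

\smallskip
\emph{(a) Normalization.} Let $h_v$ be the holomorphic function on $\Delta$ determined by
$$\operatorname{Im}h_v(\zeta)=\operatorname{Im}\lambda(\varphi_v(\zeta)v)\quad(|\zeta|=1),\qquad \operatorname{Re}h_v(0)=0 .$$
The boundary data are real analytic on $\partial\Delta\times S$. Hence $h$ is real analytic, and holomorphic in $\zeta$, on a neighborhood of $\overline\Delta\times S$ in $\C\times S$. We regard $k_v$ as a rational function of two independent variables, write $\bar\varphi_v(\eta)=\overline{\varphi_v(\bar\eta)}$, and define
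\begin{equation}\label{G}
G_v(\zeta,\eta)=e^{-h_v(\zeta)}\,\varphi_v'(\zeta)\,k_v\bigl(\varphi_v(\zeta),\bar\varphi_v(\eta)\bigr).
\end{equation}
This is holomorphic near the circle $\{|\zeta|=1,\ \eta=1/\zeta\}$ and real analytic jointly with $v$. Put
$$L_v(\zeta)=G_v(\zeta,1/\zeta),\qquad m_v(\zeta)=\partial_\eta G_v(\zeta,1/\zeta).$$
By Lemma~\ref{l1} and the choice of $h_v$,
\begin{equation}\label{m}
m_v(\zeta)=|\varphi_v'(\zeta)|^2\,e^{\lambda(\varphi_v(\zeta)v)-h_v(\zeta)}>0\qquad(|\zeta|=1).
\end{equation}
Let $L^N_v$ be the part of the Laurent series of $L_v$ with exponents between $-N$ and $N$, and let $L_v^\infty=L_v$.

By compactness there are $R'>1$, $\delta>0$ and a neighborhood $S'$ of $S$ in its complexification with the following properties. On the set
$$1/R'<|\zeta|<R',\qquad |s|,|t|<\delta,\qquad v\in S',$$
the functions $G_v(\zeta+s,1/\zeta+t)$, $L_v(\zeta+s)$ and $1/m_v(\zeta)$ are holomorphic and bounded, and $L^N_v(\zeta+s)\to L_v(\zeta+s)$ uniformly.

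\smallskip
\emph{(b) The equation.} Fix $R\in(1,R')$. Let $\W$ be the Banach algebra of Laurent series $u=\sum c_j\zeta^j$ with $\|u\|=\sum|c_j|R^{|j|}<\infty$. It has the isometric involution $u^*(\zeta)=\overline{u(1/\bar\zeta)}$, which is complex conjugation on $\partial\Delta$. Let $\W_+$ and $\W_-$ be the subspaces of series with exponents $\ge2$ and $\le-2$ respectively, and let $\Pi:\W\to\W_-$ be the natural projection. For $\xi\in\W_+$ with $\|\xi\|<\delta/2$, put $\psi=\zeta+\xi$ and
\begin{equation}\label{E}
E_N(\xi,v)=\Pi\bigl[G_v(\psi,\psi^*)-L_v^N(\psi)\bigr],\qquad 1\le N\le\infty .
\end{equation}
Expand the functions in (a) in powers of $s$ and $t$. By Cauchy's estimates, the coefficient of $s^jt^l$ belongs to $\W$, and its norm is at most $C\delta^{-j-l}$ times the supremum of the function. Substituting $s=\xi$ and $t=\xi^*$, we see that each $E_N$ is a real analytic map into $\W_-$. We also see that $E_N\to E_\infty$ uniformly, together with each derivative in $(\xi,v)$.

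We have $E_\infty(0,v)=0$. Since $L_v'=\partial_\zeta G_v(\zeta,1/\zeta)-\zeta^{-2}m_v$, the differential of $E_\infty$ in $\xi$ at $0$ is the real linear map
\begin{equation}\label{lin}
\xi\longmapsto\Pi\bigl[m_v(\zeta^{-2}\xi+\xi^*)\bigr]=\Pi\bigl[\zeta^{-1}m_vu\bigr],
\qquad u=\xi/\zeta+(\xi/\zeta)^* .
\end{equation}
We claim that it is an isomorphism of $\W_+$ onto $\W_-$. The map $\xi\mapsto u$ identifies $\W_+$ with the space of those $u=u^*$ which have mean zero on $\partial\Delta$. Let $\omega\in\W_-$. By \eqref{m} we have $(m_vu)^*=m_vu$, so the equation $\Pi[\zeta^{-1}m_vu]=\omega$ is equivalent to
$$u=\frac{\zeta\omega+(\zeta\omega)^*+c}{m_v}\qquad\text{for some }c\in\R .$$
Here $1/m_v$ belongs to $\W$ and has positive mean. So exactly one value of $c$ gives $u$ mean zero, and the claim follows.

The inverse of \eqref{lin} is bounded uniformly in $v\in S$. The implicit function theorem now gives $\delta_0>0$ such that, for all large $N$ and all $v\in S$, the equation $E_N(\xi,v)=0$ has exactly one solution $\xi^N_v$ with $\|\xi^N_v\|\le\delta_0$. This solution is real analytic in $v$ and tends to $0$ in $C^\infty(S,\W_+)$ as $N\to\infty$. Consequently $\psi_v=\zeta+\xi^N_v$ is real analytic on $\{|\zeta|<R\}\times S$ and tends to $\zeta$ in $C^\infty(\overline\Delta\times S)$.

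\smallskip
\emph{(c) The discs fit together.} From the definitions,
$$h_{e^{i\theta}v}(\zeta)=h_v(e^{i\theta}\zeta),\qquad
k_{e^{i\theta}v}(e^{-i\theta}\tau,e^{i\theta}\sigma)=e^{i\theta}k_v(\tau,\sigma).$$
With \eqref{eq} these give
$$G_{e^{i\theta}v}(\zeta,\eta)=e^{i\theta}G_v(e^{i\theta}\zeta,e^{-i\theta}\eta),\qquad
L^N_{e^{i\theta}v}(\zeta)=e^{i\theta}L^N_v(e^{i\theta}\zeta).$$
Thus $e^{-i\theta}\xi^N_v(e^{i\theta}\zeta)$ solves the equation at the point $e^{i\theta}v$, and it has the same norm as $\xi_v^N$. By uniqueness, $\psi$ satisfies \eqref{eq}. Hence $\tilde\varphi_v=\varphi_v\circ\psi_v$ is admissible and real analytic, and it tends to $\varphi$ in $C^\infty$ as $N\to\infty$.

\smallskip
\emph{(d) The extension.} Let $|\zeta|=1$ and $\tau=\tilde\varphi_v(\zeta)$. Then $\psi_v^*=\overline{\psi_v}$, and \eqref{G} gives
\begin{equation}\label{ext}
k_v(\tau,\bar\tau)=\frac{e^{h_v(\psi_v)}}{\varphi_v'(\psi_v)}\,\bigl(L^N_v(\psi_v)+H_v\bigr),
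\end{equation}
where $H_v=G_v(\psi_v,\psi_v^*)-L^N_v(\psi_v)$. Since $\Pi H_v=0$, the function $\zeta H_v$ is holomorphic near $\overline\Delta$. For large $N$, the first factor in \eqref{ext} is holomorphic near $\overline\Delta$ as well, and the only zero of $\psi_v$ in $\overline\Delta$ is a simple one at $0$. So the right side of \eqref{ext} is meromorphic near $\overline\Delta$, with at most a pole of order $N$ at $0$ and no other pole. This pole is removed by the factor $\tau^N=\tilde\varphi_v(\zeta)^N$.
\end{proof}

\begin{proof}[End of Proof of Theorem~\ref{t1}]
Take $\tilde\varphi$ and $N$ from Theorem~\ref{t3}, put $D=D_{\tilde\varphi}$, and define $f$ by \eqref{f}. By Remark~\ref{r1}, $D$ has the required properties. By \eqref{k} and Theorem~\ref{t3}, $f$ extends along every line through $b=0$. On a line through $a$ the ratio $x:y$ is constant, so $f$ is a constant multiple of $z_1^N$ there. This proves (i).

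Let $\rho$ be a defining function of $D$, and let $X=\sum_j(\bar z_j-\bar a_j)\partial/\partial\bar z_j$. We have just seen that $Xf=0$. On the other hand $\operatorname{Re}X\rho>0$ on $\partial D$, because $D$ is convex and contains $a$. At a point where $f$ satisfies the tangential Cauchy--Riemann equations, $\bar\partial f$ is a multiple of $\bar\partial\rho$; evaluating on $X$ we find $\bar\partial f=0$. But \eqref{k} and Lemma~\ref{l1} show that $\bar\partial f\ne0$ wherever $z_1(z_1-1)y\ne0$, and these points are dense in $\partial D$. This proves (ii).
\end{proof}

\begin{Rem}
Suppose that $D_0$ is invariant under the unitary group of the variables $(z_2,\dots,z_n)$, as is a ball centered on the $z_1$-axis. Then $\varphi$ can be chosen to depend on $v$ only through $v_1$. By uniqueness the same holds for $\psi$, so $D$ is invariant too. Now $f$ is constant on each set $\partial D\cap\{z_1=\mathrm{const}\}$, and hence also extends along the lines parallel to the last $n-1$ axes. After a projective transformation close to the identity, we obtain a real analytic, strongly convex counterexample for the lines through $n+1$ affinely independent points, of which two are interior and the others exterior.
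\end{Rem}

\section{Proof of Theorem~\ref{t2}}
All affinely independent $(n+1)$-tuples are affinely equivalent. It is therefore enough to treat, for one small $\varepsilon>0$, the points
$$a_0=0,\qquad a_j=\varepsilon^{-1}e_j\quad(1\le j\le n),$$
where $e_1,\dots,e_n$ is the standard basis. The projective transformation
$$\Lambda(z)=\frac{z}{1-\varepsilon(z_1+\dots+z_n)}$$
fixes $a_0$ and sends $a_j$ to the point at infinity of the $j$-th axis. Both $\Lambda$ and $\Lambda^{-1}$ tend to the identity on compact sets as $\varepsilon\to0$. Put
$$r(z)=|z_1\cdots z_n|^2\,|z|^2,\qquad r_\varepsilon(z)=r(z)+\varepsilon^3|z|^2 .$$
The function $r$ is the squared norm of the map $z\mapsto(z_1\cdots z_n)z$, whose Jacobian is $(n+1)(z_1\cdots z_n)^n$. So $r$ is plurisubharmonic on $\C^n$, and strictly so on $(\C\setminus\{0\})^n$.

Choose $c>0$ such that $r=1$ on the torus $T=\{|z_1|=\dots=|z_n|=c\}$, and let
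$$V=\{z:\ c/2<|z_j|<2c\ \text{ for all }j\}.$$
We fix two real functions, independent of $\varepsilon$. The first, $\chi\in C_c^\infty((\C\setminus\{0\})^n)$, equals $1$ near $\overline V$. The second, $\beta\in C_c^\infty(V)$, depends only on $|z_1|,\dots,|z_n|$ and is positive on $T$. Define
$$\rho=r_\varepsilon+\chi\cdot(r_\varepsilon\circ\Lambda-r_\varepsilon),\qquad
D=\{\rho<1\},\qquad f=\beta\circ\Lambda|_{\partial D},$$
where $\beta\circ\Lambda$ is taken to be $0$ on the polar hyperplane of $\Lambda$. For small $\varepsilon$ the functions $\rho$ and $\beta\circ\Lambda$ are smooth on $\C^n$, and
\begin{equation}\label{inv}
\rho\circ\Lambda^{-1}=r_\varepsilon\quad\text{on }V.
\end{equation}

\begin{Lem}\label{l2}
For small $\varepsilon$, the domain $D$ is bounded, smooth, strongly pseudoconvex and star-shaped about $0$, and it contains $a_0,\dots,a_n$. The function $f$ has no holomorphic extension to $D$.
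\end{Lem}

\begin{proof}
Outside the support of $\chi$ we have $\rho=r_\varepsilon$. On that support $\rho\to r$ in $C^2$ as $\varepsilon\to0$. Hence $\rho$ is a strictly plurisubharmonic exhaustion of $\C^n$ whose radial derivative is positive away from $0$. Moreover $\rho(a_0)=0$ and $\rho(a_j)=\varepsilon$ for $j\ge1$. This gives the assertions on $D$.

The hypersurface $\{r_\varepsilon=1\}$ has points which approach $T$ as $\varepsilon\to0$, so $f\not\equiv0$ by \eqref{inv}. Also, $f$ vanishes on $\partial D\cap\{z_1=0\}$. Thus $f$ is real and nonconstant, whereas a holomorphic function on $D$ with real continuous boundary values is constant.
\end{proof}

\begin{proof}[End of Proof of Theorem~\ref{t2}]
For $w\in\C^n$ and $\zeta\in\C$, put $w^0(\zeta)=\zeta w$. For $j\ge1$, let $w^j(\zeta)$ be obtained from $w$ by multiplying its $j$-th coordinate by $\zeta$. There is $\delta\in(0,1)$, independent of $\varepsilon$, such that $w^j(\zeta)\in V$ whenever $w\in\operatorname{supp}\beta$ and $1-\delta\le|\zeta|\le1+\delta$.

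Let $\ell$ be a complex line through $a_j$, $0\le j\le n$. If $f$ vanishes on $\ell\cap\partial D$, it extends by zero. Otherwise choose $p\in\ell\cap\partial D$ with $f(p)\ne0$, and put $w=\Lambda(p)$. Then $w\in\operatorname{supp}\beta$, and $r_\varepsilon(w)=1$ by \eqref{inv}. The transformation $\Lambda$ maps $\ell$ to the line $w^j(\C)$, so
$$A(\zeta)=\Lambda^{-1}(w^j(\zeta))$$
is a projective parametrization of $\ell$. It is finite for $|\zeta|\le1+\delta$ when $\varepsilon$ is small.

The number $r_\varepsilon(w^j(\zeta))$ is a strictly increasing function of $|\zeta|$ alone, and it equals $1$ for $|\zeta|=1$. By \eqref{inv}, the points of $\ell\cap\partial D$ where $f\ne0$ are therefore exactly those of the circle $A(\partial\Delta)$. On this circle $f$ is the constant $\beta(w)$.

Again by \eqref{inv}, $\rho(A(\zeta))-1$ has the sign of $|\zeta|-1$ for $1-\delta\le|\zeta|\le1+\delta$. For $|\zeta|\le1-\delta$ we have
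$$r(w^j(\zeta))\le|\zeta|^2\,r(w)\le(1-\delta)^2 .$$
Since $\rho\circ\Lambda^{-1}\to r$ on compact sets, it follows that $\rho(A(\zeta))<1$ for these $\zeta$ too, once $\varepsilon$ is below a bound independent of $\ell$.

Hence the disc $A(\overline\Delta)$ is both open and closed in $\ell\cap\overline D$, and it meets $\partial D$ exactly in its boundary circle. The function equal to $\beta(w)$ on this disc, and to $0$ on the rest of $\ell\cap\overline D$, extends $f$ along $\ell$. Together with Lemma~\ref{l2}, this proves the theorem.
\end{proof}

\end{document}
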